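# Stable equivalence between divisibility, Lindblad evolution and monotonic decrease of information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buscemi and Datta proved that a quantum evolution is divisible exactly when no guessing probability increases along it. We show that this equivalence is stable uniformly in time. If, for a $d$-level system, no guessing probability rises by more than $R$ between any two instants, then the evolution stays within $cR^\alpha$ of a divisible one. The constants depend only on $d$, not on the number of time steps or of revivals. In continuous time the approximating evolution can be chosen of Lindblad type, and an absolutely continuous information-decreasing evolution solves a Lindblad master equation exactly. Invertibility is never assumed.

## I. Introduction

A Markov chain can be produced one step at a time, by feeding the current state into a fresh noisy channel. An observer therefore never gains information about the initial state by waiting. This observation is behind two standard notions of quantum Markovianity: divisibility into completely positive steps [1], and the absence of information backflow [2].

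Buscemi and Datta [3] showed that the two notions agree for every discrete-time evolution, provided information is measured by the guessing probabilities of ancilla-assisted ensembles. Their hypothesis is exact, however, whereas physical evolutions are at best approximately memoryless. Does a small backflow force an evolution to be near a divisible one?

For a single step, Jenčová [4] showed that it does. Iterating her bound gives an error proportional to the number of steps, which is useless for long evolutions and for the continuous-time limit. The obstacle is that each step might be slightly unphysical, with all the corrections pushing in the same direction.

A second question concerns continuous time, where Markovianity traditionally means a master equation of Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) form [5]. A differentiable divisible evolution obeys such an equation if it is invertible. Otherwise its propagators are not unique, and need not approach the identity on short intervals [6].

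Here we answer both questions in all finite dimensions. Proposition 1 bounds the distance from divisible evolutions, and from Lindblad evolutions, in terms of the largest single revival. The theorem of Ref. [3] is its zero-revival, discrete-time case. Proposition 2 provides an exact master equation.

Sections II–IV fix the setting. Section V states the stability result and Section VI proves it. Section VII treats differentiable evolutions. Section VIII discusses earlier work and the limits of the results.

## II. Quantum dynamical mappings

By an *algebra* we mean a finite direct sum $\mathcal A=\bigoplus_i\mathsf L(\mathbb C^{n_i})$ of matrix algebras, with the usual trace. A *channel* is a completely positive trace-preserving map between algebras. Composition is written as juxtaposition, and $\|\cdot\|$ is the diamond norm. Composing with a channel never increases this norm.

Fix Hilbert spaces $\mathcal H_S$ and $\mathcal H$ of dimension at most $d$. The output algebra $\mathcal B$ is $\mathsf L(\mathcal H)$ in the quantum case, and its diagonal subalgebra in the semiclassical case. Let $\mathcal X$ be the compact set of channels from $\mathsf L(\mathcal H_S)$ to $\mathcal B$.

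**Definition 1.** A *dynamical mapping* is a family $(N^t)$ in $\mathcal X$, indexed either by $t\in\{0,\dots,n\}$ or, continuously, by $t\in[0,\tau]$.

Usually $N^0=\mathsf{id}$, but we do not need this.

## III. Divisibility and Lindblad evolutions

A mapping is *divisible* if for all $s<t$ there is a channel $T$ with $N^t=TN^s$.

A *generator* on $\mathcal A$ is an element of the closed convex cone spanned by the maps $T-\mathsf{id}$, with $T$ a channel on $\mathcal A$. If $G$ is a generator, then $e^{uG}$ is a channel for $u\ge0$. The generators on $\mathsf L(\mathcal H)$ are the GKSL maps [5]

$$L(\rho)=-i[H,\rho]+\sum_k\Big(F_k\rho F_k^\dagger-\tfrac12\{F_k^\dagger F_k,\rho\}\Big),$$

and those on a diagonal algebra are the rate matrices.

**Definition 2.** A *Lindblad evolution* is a solution of $\dot M^t=L_tM^t$, where $L_t$ is a piecewise constant generator with finitely many pieces.

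Lindblad evolutions are divisible.

## IV. Almost information-decreasing dynamical mappings

For an ensemble $\mathcal E=\{p(x);\rho^x\}$ on $\mathcal H_{S'}\otimes\mathcal H_S$, with $S'$ an arbitrary ancilla, let $P(\mathcal E)=\max\sum_xp(x)\operatorname{Tr}[P^x\rho^x]$ be the guessing probability, the maximum being over POVMs. Write $N(\mathcal E)$ for the image of $\mathcal E$ under $\mathsf{id}\otimes N$.

**Definition 3.** The *revival* of a dynamical mapping is

$$R=\sup_{s\le t}\ \sup_{\mathcal E}\ \big[P(N^t(\mathcal E))-P(N^s(\mathcal E))\big].$$

The mapping is *completely information decreasing* if $R=0$.

Note that $R$ is a supremum and not a sum. A mapping with small $R$ can have arbitrarily large accumulated backflow.

For channels with a common input, define

$$\delta(N,N')=\min_T\|TN-N'\|,\qquad \Delta(N,N')=\max\{\delta(N,N'),\delta(N',N)\},$$

where $T$ ranges over channels. Both satisfy the triangle inequality.

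**Lemma 1 (Jenčová [4], Sec. 3).** *Let $N'$ have an output space of dimension at most $d$. Then $\delta(N,N')\le\epsilon$ if and only if*

$$P(N'(\mathcal E))\le P(N(\mathcal E))+\tfrac\epsilon2P(\mathcal E)$$

*for all $\mathcal E$. It suffices to test ensembles of at most $d^2$ states. If the outputs of $N'$ are diagonal, it suffices to test at most $d$ states, without ancilla.*

Such ensembles have $P(\mathcal E)\ge d^{-2}$, so

$$\delta(N^s,N^t)\le 2d^2R\qquad(s<t).\tag{1}$$

This motivates the following terminology.

**Definition 4.** A *$\beta$-chain* is a sequence $x_0,\dots,x_n$ in $\mathcal X$ with $\delta(x_i,x_j)\le\beta$ for all $i<j$. It is *slow* if also $\|x_i-x_{i-1}\|\le\beta$ for all $i$.

The chain is *tracked with error $e$* if there are channels $T_i$ such that $z_0=x_0$ and $z_i=T_iz_{i-1}$ satisfy $\|z_i-x_i\|\le e$. The *final error* is $\|z_n-x_n\|$. The tracking is *by Lindblad steps* if each $z_i$ is reached from $z_{i-1}$ by a Lindblad evolution that stays within $e$ of $x_i$.

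## V. The quantum case

Our main result is the following.

**Proposition 1 (Stability).** *For every $d$ there are $c,\alpha>0$ such that the following holds for every dynamical mapping with revival $R$.*

1. *In discrete time, there is a divisible mapping $(M^t)$ with $M^0=N^0$ and*
$$\max_t\|M^t-N^t\|\le cR^\alpha .$$
2. *In continuous time, for every $\epsilon>0$ there is a Lindblad evolution $(M^t)$ with $M^0=N^0$ and*
$$\sup_t\|M^t-N^t\|\le cR^\alpha+\epsilon .$$

The channels $M^t$ act on the same spaces as the $N^t$. The constants are independent of $n$, of $\tau$, and of the modulus of continuity. Conversely, a mapping within $e$ of a divisible one has $R\le e$, since each guessing probability differs by at most $e/2$.

The proposition follows from the next lemma, which is proved in Section VI.

**Lemma 2.** *For every $d$ there is $p\ge1$ such that, for $0<\epsilon\le\frac12$, every $\epsilon^p$-chain can be tracked with error $\epsilon$. If the chain is slow, the tracking can be by Lindblad steps.*

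*Proof of Proposition 1.* For any $\beta>0$, a $\beta$-chain can be tracked with error $4\beta^{1/p}$. This is Lemma 2 if $\beta\le2^{-p}$, and otherwise it is achieved by $z_i=x_0$. A $0$-chain is divisible. Together with (1), this proves part 1.

For part 2, take $\beta>2d^2R$. Partition $[0,\tau]$ into intervals on which $N^t$ oscillates by at most $\beta$. The values at the partition points form a slow $\beta$-chain. Track it by Lindblad steps, rescaling each step to its time interval. The error is at most $4\beta^{1/p}+\min\{\beta,2\}$ at all times. Now take $\beta$ close to $2d^2R$. ∎

At $R=0$, part 2 gives an exact characterization.

**Corollary 1.** *For a continuous dynamical mapping, invertible or not, the following are equivalent: it is completely information decreasing; it is divisible; it is a uniform limit of Lindblad evolutions.*

### The semiclassical and classical cases

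We prove Lemma 2 for both choices of $\mathcal B$. By the last sentence of Lemma 1, Proposition 1 thus holds for semiclassical mappings with $R$ computed *without ancilla*, with diagonal outputs for $M^t$, and with rate matrices as generators. Taking the input classical as well gives the following.

**Corollary 2.** *Let $p(x_t|x_0)$, $1\le t\le n$, be noisy channels on an alphabet of size $d$. Suppose that no guessing probability rises by more than $R$ between two times. Then there is a Markov chain on the same alphabet whose conditional laws $q(\cdot_t|x_0)$ are within $cR^\alpha$ of $p(\cdot_t|x_0)$ in $\ell_1$, for all $t$ and $x_0$.*

## VI. Tracking approximate chains

The idea is that information can drop appreciably only a bounded number of times. Between drops we compress the system to a minimal algebra and follow the chain by exactly reversible re-encodings, whose errors do not accumulate. An induction on the dimension of that algebra deals with nearly degenerate channels.

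From now on $c\ge1$ denotes constants depending only on $d$, which may change from line to line. All algebras have dimension at most $d^2$, so there are finitely many up to isomorphism. We use three known facts.

**(F1)** The fixed points of a channel on $\mathsf L(\mathcal H)$ form the range of a *standard embedding*

$$J\Big(\bigoplus_ia_i\Big)=U\Big(\bigoplus_ia_i\otimes\omega_i\oplus0\Big)U^\dagger,\tag{2}$$

with $U$ unitary and the $\omega_i$ faithful states [7]. Composing with a pinching, the same holds for a channel on any algebra. The map $J$ has a left inverse channel: undo $U$, pinch, trace out the second factors, and send the last summand to a fixed state.

**(F2)** If $f,h\ge0$ are continuous semialgebraic functions on a compact semialgebraic set, and $h$ vanishes wherever $f$ does, then $h\le Cf^{1/C}$ for some $C$ (Łojasiewicz; [8], Cor. 2.6.7).

**(F3)** For a compact semialgebraic set there is $C$ such that any two of its points at distance $r\le1/C$ are joined, inside the set, by a path of length at most $Cr^{1/C}$ ([9], Thm. 6.10, applied to the finitely many components).

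The sets and functions to which we apply (F2) and (F3), including the diamond norm, are semialgebraic by the Tarski–Seidenberg theorem.

### A. Embeddings and rigidity

An *embedding* is a channel that has a left inverse channel. Let $\mathcal J(\mathcal A)$ be the compact set of embeddings $\mathcal A\to\mathcal B$. Let $\mathcal X_k$ be the set of all $JQ$, where $\dim\mathcal A\le k$, $J\in\mathcal J(\mathcal A)$, and $Q:\mathsf L(\mathcal H_S)\to\mathcal A$ is a channel. These sets are compact, with $\mathcal X_0=\emptyset$ and $\mathcal X_{d^2}=\mathcal X$. Note that $\Delta(Q,JQ)=0$.

Define the *rigidity* of $Q$ by

$$g(Q)=\min\{\|GQ\|:\ G\text{ a generator on }\mathcal A,\ \|G\|=1\},$$

with $g=1$ if $\mathcal A=\mathbb C$. It is continuous and at most $1$. Since $S-\mathsf{id}$ is a generator, every channel $S$ on $\mathcal A$ obeys

$$g(Q)\,\|S-\mathsf{id}\|\le\|SQ-Q\|.\tag{3}$$

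**Lemma 3.** *Let $\dim\mathcal A=k$, let $J,J'\in\mathcal J(\mathcal A)$, and put $g=g(Q)$.*

1. *If $k\ge2$, then $\operatorname{dist}(JQ,\mathcal X_{k-1})\le cg^{1/c}$.*
2. *If $g>0$, $x\in\mathcal X$ and $\Delta(Q,x)\le\eta$, then $\|KQ-x\|\le c(\eta/g)^{1/c}$ for some $K\in\mathcal J(\mathcal A)$.*
3. *$g\,\|J-J'\|\le c\,\|JQ-J'Q\|^{1/c}$.*

*Proof.* (1) If $g=0$, then $GQ=0$ for some generator $G\neq0$. Hence a channel $e^{uG}\neq\mathsf{id}$ fixes the range of $Q$. By (F1), $Q$ factors through an embedding of an algebra of dimension less than $k$, so $JQ\in\mathcal X_{k-1}$. Apply (F2) on the set of pairs $(J,Q)$.

(2) Choose channels $K'$ and $\Pi$ with $\|K'Q-x\|\le\eta$ and $\|\Pi x-Q\|\le\eta$. By (3), $\|\Pi K'-\mathsf{id}\|\le2\eta/g$. By (F2) on the set of pairs $(K',\Pi)$, the channel $K'$ is within $c(\eta/g)^{1/c}$ of an embedding $K$.

(3) By (F2), it suffices to show that $g>0$ and $JQ=J'Q$ imply $J=J'$.

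The operator $\sigma=Q(\mathbb 1)$ is faithful. Otherwise, compressing onto its support and sending the remaining weight to a fixed state would violate (3). Let $\Pi$ be a left inverse of $J$. Then $\Pi J'Q=Q$, so $\Pi J'=\mathsf{id}$ by (3).

Put $\sigma'=J\sigma=J'\sigma$, so that $\Pi\sigma'=\sigma$. For Hermitian $a$, let $|a|_\sigma^2=\operatorname{Tr}[a\sigma^{-1/2}a\sigma^{-1/2}]$, and define $|\cdot|_{\sigma'}$ likewise on the support of $\sigma'$. These Hilbert norms are contracted by channels [10]. Thus $Ja$ and $J'a$ have norm at most $|a|_\sigma$. Their midpoint has norm at least $|a|_\sigma$, because $\Pi$ maps it to $a$. Strict convexity gives $Ja=J'a$. ∎

### B. Two lemmas for Lindblad steps

Call a channel *reversible* if it has a two-sided inverse channel. The reversible channels on $\mathcal A$ form a compact Lie group. Let $\kappa(S)$ be the distance of $S$ from this group. Determinants and traces of maps refer to their action on Hermitian elements.

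**Lemma 4.** *Every channel $S$ on $\mathcal A$ satisfies $|\det S|\le1$ and*

$$\kappa(S)\le c\,(1-|\det S|).$$

*Moreover, suppose that $\dim\mathcal A=\dim\mathcal A'$, and that channels $S:\mathcal A\to\mathcal A'$ and $S':\mathcal A'\to\mathcal A$ satisfy $\|S'S-\mathsf{id}\|\le1/c$. Then there is a reversible channel from $\mathcal A$ to $\mathcal A'$.*

*Proof.* The powers of $S$ are bounded, so $|\det S|\le1$. If equality holds, then $S$ is diagonalizable with unimodular spectrum. A subsequence $S^m$ then tends to $\mathsf{id}$, and a limit point of $S^{m-1}$ is an inverse channel. By compactness, it suffices to prove the inequality for $S$ near the group.

Fix an inner product on maps that is invariant under left multiplication by the group. Let $W$ be a group element closest to $S$ for this inner product. Then $G=W^{-1}S-\mathsf{id}$ is a generator orthogonal to the Lie algebra of the group.

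Any nonzero generator $G$ orthogonal to the Lie algebra has $\operatorname{Tr}G<0$. Indeed, $e^{u\operatorname{Tr}G}=\det e^{uG}\le1$, and equality would put every $e^{uG}$ in the group. These generators form a closed cone, so compactness gives $-\operatorname{Tr}G\ge\|G\|/c$. For small $G$,

$$|\det S|=1+\operatorname{Tr}G+O(\|G\|^2)\le1-\frac{\|G\|}{2c},$$

while $\kappa(S)\le\|G\|$.

For the last claim, $S'S=\mathsf{id}$ makes $S$ reversible, since the dimensions agree. If no reversible channel exists, then $\|S'S-\mathsf{id}\|$ has a positive minimum. ∎

**Lemma 5.** *Let $(K_u)$ be an absolutely continuous path of channels into $\mathcal B$ on a compact interval. Suppose that $\inf_L\|\dot K_u-LK_u\|=0$ for almost every $u$, the infimum being over generators. Then the path is a uniform limit of Lindblad evolutions starting at $K_0$.*

*In particular, let $J,J'\in\mathcal J(\mathcal A)$ satisfy $\|J-J'\|\le1/c$, and let $\epsilon>0$. Then some Lindblad evolution starts at $J$, stays within $c\|J-J'\|^{1/c}+\epsilon$ of $J$, and ends within $\epsilon$ of $J'$.*

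*Proof.* Take a dense sequence of generators $L^{(1)}=0,L^{(2)},\dots$. By dominated convergence,

$$\int\min_{l\le m}\|\dot K_u-L^{(l)}K_u\|\,du\to0\qquad(m\to\infty).$$

Approximate a measurable minimizer by a step function $L_u$ with the same finitely many values. This makes $\int\|\dot K_u-L_uK_u\|\,du$ as small as we wish. The propagators $V_{u,v}$ of $L_u$ are channels, and

$$K_u-V_{u,0}K_0=\int_0^uV_{u,v}(\dot K_v-L_vK_v)\,dv .$$

This proves the first claim.

For the second, (F3) gives a Lipschitz path of embeddings $K_u$ from $J$ to $J'$, of the stated length. If $\Pi_u$ is a left inverse of $K_u$, the generator $L=(K_{u+h}\Pi_u-\mathsf{id})/h$ satisfies $LK_u=(K_{u+h}-K_u)/h$. So the first claim applies. ∎

### C. Proof of Lemma 2

We use a gluing rule. Cut a $\beta$-chain into consecutive disjoint segments, and suppose that these are tracked with error at most $e$ and final errors $f_l$. Then the whole chain is tracked with error

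$$e+\sum_l(f_l+\beta).\tag{4}$$

To see this, join successive segments by an optimal channel, or by the identity if the chain is slow, and use contractivity. Only the *final* errors add up.

We prove the following by downward induction on $k$.

> $(\mathrm P_k)$ There is $p_k\ge1$ such that, for $0<\epsilon\le\frac12$, every $\epsilon^{p_k}$-chain lying at distance at least $\epsilon$ from $\mathcal X_{k-1}$ can be tracked with error $\epsilon$, by Lindblad steps if it is slow.

The statement $(\mathrm P_{d^2+1})$ is vacuous, and $(\mathrm P_1)$ is Lemma 2. Assume $(\mathrm P_{k+1})$, and put

$$\gamma=\epsilon^{q_0},\quad\eta_0=\epsilon^{q_1},\quad\eta=\epsilon^{q_2},\quad\theta=\epsilon^{q_3},\quad\beta=\theta^{p_{k+1}}.$$

Each exponent $q_j$ will be large compared with the preceding ones, and will depend only on $d$ and $k$. Since $\epsilon\le\frac12$, constants can be absorbed into powers of $\epsilon$. We write $\xi$ for any quantity bounded by $c\gamma^{-c}\eta^{1/c}$. Let $(x_i)$ be a $\beta$-chain at distance at least $\epsilon$ from $\mathcal X_{k-1}$.

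**Step 1: marked indices.** Call $i$ *marked* if $\operatorname{dist}(x_i,\mathcal X_k)<\theta$. For such $i$, choose $J_iQ_i\in\mathcal X_k$ within $\theta$ of $x_i$, so that $\Delta(Q_i,x_i)\le\theta$.

The channel $J_iQ_i$ is at distance at least $\epsilon/2$ from $\mathcal X_{k-1}$. Its algebra therefore has dimension exactly $k$. For $q_0$ large, Lemma 3(1) gives $g(Q_i)\ge\gamma$.

**Step 2: blocks and cores.** Partition $\mathcal X$ into at most $cr^{-c}$ sets of diameter at most $r$. Let the first block run from $0$ to the last index at which the chain visits the set containing $x_0$. Repeat with the rest of the chain. Each set is used at most once, so there are at most $cr^{-c}$ blocks. If $i,j$ lie in a block with endpoints $u\le v$, then

$$\delta(x_i,x_j)\le\delta(x_i,x_v)+\|x_v-x_u\|+\delta(x_u,x_j)\le r+2\beta.\tag{5}$$

Do this with $r=\eta_0$, obtaining $m_0\le c\eta_0^{-c}$ *long blocks*. Do it again inside each long block with $r=\eta$, obtaining $m\le cm_0\eta^{-c}$ *short blocks* in total.

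The *core* of a short block is the interval from its first to its last marked index, if it has any. Outside the cores there remain at most $m+1$ segments, all unmarked. By $(\mathrm P_{k+1})$, each of these is tracked with error $\theta$.

**Step 3: tracking a core.** Let $[a,b]$ be a core. If $a=b$ there is nothing to do. Otherwise put $Q=Q_a$ and $K_a=J_a$. By (5), $\Delta(Q,x_i)\le2\eta$ throughout the core. Lemma 3(2) therefore gives embeddings $K_i$ with

$$\|K_iQ-x_i\|\le\xi\qquad(a\le i\le b).\tag{6}$$

Let $\Pi_i$ be a left inverse of $K_i$. For $a<i<b$, the channel $K_i\Pi_{i-1}$ takes $K_{i-1}Q$ *exactly* to $K_iQ$. Also

$$\delta(K_{b-1}Q,x_b)=\delta(K_aQ,x_b)\le\theta+\beta,$$

which supplies the last step. Starting from $x_a$ instead of $K_aQ$ costs $\theta$. So the core is tracked with error $\xi$ and final error at most $3\theta$.

By (4), the whole chain is tracked with error $\xi+cm\theta$. This is at most $\epsilon$ if first $q_2$ and then $q_3$ are large, which settles the case of general channels.

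For slow chains, the last step of each core must be replaced by a Lindblad evolution. The next step controls the cost of doing so.

**Step 4: the total dissipation is bounded.** For marked $i,j$ in one long block, (5) gives $\Delta(Q_i,Q_j)\le2\eta_0$. By (3), the channels realizing this compose to within $4\eta_0/\gamma$ of the identity. For $q_1$ large, Lemma 4 lets us identify all the algebras of the long block with a single $\mathcal A$, by reversible channels.

For the $l$-th core $[a,b]$, choose a channel $S_l$ on $\mathcal A$ with

$$\|S_lQ_a-Q_b\|\le2\theta+\beta\le3\theta,$$

and put $\kappa_l=\kappa(S_l)$. There is also a channel $S'$ with $\|S'Q_b-Q_a\|\le2\eta$. By (3), $\|S'S_l-\mathsf{id}\|\le3\eta/\gamma$. Since $|\det S_l|\ge|\det S'S_l|$, Lemma 4 gives

$$\kappa_l\le c\eta/\gamma.\tag{7}$$

Now compose, in order, the maps $S_l$ of one long block. Between them insert channels that take the $Q_b$ of each core to within $3\theta$ of the $Q_a$ of the next. At the end, add a channel that takes the last $Q_b$ to within $2\eta_0$ of the first $Q_a$.

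The resulting channel $Z$ moves the first $Q_a$ by at most $6m\theta+2\eta_0$, which is at most $3\eta_0$ for $q_3$ large. Hence $\|Z-\mathsf{id}\|\le3\eta_0/\gamma$, and $|\det Z|\ge\frac12$ for $q_1$ large. Every factor of $Z$ has determinant of modulus at most one, so within the long block

$$\sum_l(1-|\det S_l|)\le-\sum_l\ln|\det S_l|\le\ln2 .$$

By Lemma 4, $\sum_l\kappa_l\le c$ in each long block. Using (7) and summing over all long blocks,

$$\sum_l\kappa_l^2\le cm_0\,\eta/\gamma.\tag{8}$$

**Step 5: tracking a core by Lindblad steps.** Consider the $l$-th core, with $a<b$ and $Q=Q_a$. Choose a reversible $W$ with $\|S_l-W\|=\kappa_l$. Put $G=W^{-1}S_l-\mathsf{id}$, a generator of norm $\kappa_l$.

Redefine $K_b=J_bW$, with left inverse $\Pi_b$. Then (6) still holds, because

$$\|K_bQ-x_b\|\le\kappa_l+\|J_bS_lQ-x_b\|\le\kappa_l+4\theta .$$

Slowness and (6) give $\|K_iQ-K_{i-1}Q\|\le\xi$. Lemma 3(3) then gives $\|K_i-K_{i-1}\|\le\xi$. By Lemma 5, we can move from each $K_{i-1}$ to $K_i$ by a Lindblad evolution that stays within $\xi$ of $K_i$, with endpoint errors summing to at most $\theta$.

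At the end of the last step, append $e^{uL}$ for $0\le u\le1$, where

$$L=K_bW^{-1}S_l\Pi_b-\mathsf{id}.$$

This is a generator on $\mathcal B$, and $LK_b=K_bG$. It therefore moves $K_bQ$ along the path $K_be^{uG}Q$, whose length is at most $\kappa_l$. Taylor's formula gives $\|e^G-\mathsf{id}-G\|\le\kappa_l^2$. So the path ends within $\kappa_l^2$ of $J_bS_lQ$, which is within $4\theta$ of $x_b$.

Including the initial discrepancy $\theta$, the core is tracked with error $\xi$ and final error at most $6\theta+\kappa_l^2$.

By (4) and (8), the total error is at most

$$\xi+cm_0\eta/\gamma+cm\theta .$$

The quantities $\gamma$ and $m_0$ are controlled by $q_0$ and $q_1$ alone. A large $q_2$ thus makes the first two terms sum to at most $\epsilon/2$, and makes $\xi$ small enough for Lemma 5. A large $q_3$ then bounds the third term by $\epsilon/2$. This proves $(\mathrm P_k)$ with $p_k=q_3p_{k+1}$. ∎

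Part 1 of Proposition 1 also holds when the output space varies with time, as in Ref. [3], provided its dimension stays at most $d$. Take $\mathcal X$ to be the disjoint union over output spaces and repeat Steps 1–3. In Lemma 3(2), compactness shows that an embedding into the relevant output algebra exists once $\eta/g$ is small.

## VII. The differentiable case

With more regularity, the approximation in Corollary 1 becomes an identity. In this section $\mathcal B=\mathsf L(\mathcal H)$.

**Proposition 2 (Master equation).** *Let $(N^t)$ be continuous and completely information decreasing. At all but countably many of the times at which $\dot N^t$ exists, there is a GKSL generator $L_t$, measurable in $t$, such that*

$$\dot N^t=L_tN^t.\tag{9}$$

*An absolutely continuous mapping is completely information decreasing if and only if it satisfies such an equation almost everywhere.*

This rests on the following lemma, which provides propagators close to the identity.

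**Lemma 6.** *The set $\mathcal X$ can be partitioned into finitely many cells with the following property. Each $N$ has a neighborhood in its cell, and a constant $c_N$, such that any $N_1,N_2$ in that neighborhood with $\delta(N_1,N_2)=0$ are related by a channel $T$ with*

$$N_2=TN_1,\qquad\|T-\mathsf{id}\|\le c_N\|N_2-N_1\|.$$

*Proof.* Write $N=JQ$ with $\dim\mathcal A$ minimal, and let $\Pi$ be a left inverse of $J$. Applying (F1) to $J\Pi$, we may take $J$ to be standard. Lemma 3(1) gives $g(Q)>0$.

The data $(U,\omega,Q)$ of such a representation are specified by semialgebraic conditions. By semialgebraic choice and $C^1$ cell decomposition ([11], Chs. 6 and 7), $\mathcal X$ splits into finitely many $C^1$ submanifolds on each of which the block sizes in (2) are constant and $(U,\omega,Q)$ is a $C^1$ function of $N$. These are our cells.

Take $N_1\ne N_2$ in a small neighborhood within a cell, and put $h=\|N_2-N_1\|$. Their data differ by $O(h)$. Since $\delta(N_1,N_2)=0$, there is a channel $S$ with $Q_2=SQ_1$. By (3), $S=\mathsf{id}+O(h)$.

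The component of $S$ from the $i$-th block to itself has a Choi matrix within $O(h)$ of the rank-one Choi matrix of the identity. Its leading eigenvector gives a Kraus operator $F_i=\mathbb 1+O(h)$. With $F=\bigoplus_iF_i$, we obtain

$$S=F(\cdot)F^\dagger+\Phi,$$

where $\Phi$ is completely positive and $\|\Phi\|=O(h)$.

Let $\iota_\omega$ be the map (2) with $U=\mathbb 1$. Let $\pi_0$ pinch, trace out the second factors, and discard the last summand. Let $\pi$ be its completion to a channel, as in (F1). Put $\tilde F=\bigoplus_i(F_i\otimes\mathbb 1)\oplus\mathbb 1$ and

$$T_0=\tilde F(\cdot)\tilde F^\dagger+\iota_{\omega_1}\Phi\,\pi_0 .$$

This map is trace preserving because $S$ is. It satisfies $T_0\iota_{\omega_1}=\iota_{\omega_1}S$ and $T_0=\mathsf{id}+O(h)$.

Next put $\lambda=c'h$ and $\omega_*=\omega_1+(\omega_2-\omega_1)/\lambda$, blockwise. The states $\omega_1$ are uniformly faithful on the neighborhood, so $\omega_*$ consists of states if $c'$ is large. After shrinking the neighborhood, $\lambda\le1$. The channel

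$$T_1=(1-\lambda)\,\mathsf{id}+\lambda\,\iota_{\omega_*}\pi$$

satisfies $T_1\iota_{\omega_1}=\iota_{\omega_2}$ and $T_1=\mathsf{id}+O(h)$.

Finally, take $T=\mathrm{Ad}_{U_2}T_1T_0\,\mathrm{Ad}_{U_1^\dagger}$. ∎

*Proof of Proposition 2.* The mapping is divisible by (1). For each cell, consider the set of times that the mapping spends in it. A subset of $\mathbb R$ has only countably many isolated points, so we may discard the times that are isolated in their own set.

At any remaining time $t$, there are $t_j\to t$, with $t_j\ne t$, such that $N^{t_j}$ lies in the cell of $N^t$. Lemma 6 gives a channel $T_j$ that carries the earlier of $N^t,N^{t_j}$ to the later one. If $\dot N^t$ exists, the generators

$$\frac{T_j-\mathsf{id}}{|t_j-t|}$$

are bounded. Any limit point is a generator satisfying (9).

For measurability, choose the solution of least Hilbert–Schmidt norm. It is the limit, as $j\to\infty$, of the generators minimizing $\|L\|_2^2+j\|LN^t-\dot N^t\|_2^2$, and these depend continuously on $(N^t,\dot N^t)$.

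Conversely, suppose that an absolutely continuous mapping satisfies (9) almost everywhere. By Lemma 5 it is a uniform limit of Lindblad evolutions, and so $R=0$. ∎

## VIII. Discussion

Propositions 1 and 2 extend the equivalence of Ref. [3] to approximate monotonicity and to master equations. Three examples show that their main restrictions cannot be dropped.

The first two use the mapping $\mathsf{id},N,N',N,N',\dots$, whose revival is at most $\Delta(N,N')$. Suppose that, for every length, it is within $e$ of a divisible mapping. By compactness this also holds for infinite length. Limit points $M$ and $M'$ of the odd and even terms of the divisible mapping are within $e$ of $N$ and $N'$, and satisfy $\Delta(M,M')=0$.

Write $M$ and $M'$ in standard form with positive rigidity. By (3), the channels relating their compressed parts are mutually inverse, and are therefore $*$-isomorphisms. We may thus assume

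$$M=JQ,\qquad M'=J'Q,\qquad J,J'\text{ standard}.\tag{10}$$

**The exponent cannot exceed $1/2$.** Let $N$ dephase a qubit in the $\sigma_z$ basis. Let $N'$ measure $\sigma_z$ and prepare the pure states with Bloch vectors $(a,0,\pm\sqrt{1-a^2})$. Then $\Delta(N,N')\le a^2$.

Consider the operator norm of the commutator of the two outputs for inputs $|0\rangle$ and $|1\rangle$. It is $0$ for $N$ and $a\sqrt{1-a^2}$ for $N'$. It takes the same value for $M$ and $M'$, since by (10) they either both have commuting outputs or are unitarily related. Hence $8e\ge a\sqrt{1-a^2}$, while $R\le a^2$.

**The bound must depend on the dimension.** Label an input basis by a fine net of directions $\mathbf n$ on the sphere. Let $N$ and $N'$ measure in this basis and prepare $|\mathbf n\rangle^{\otimes m}$ and $|\mathbf n\rangle^{\otimes(m+1)}$, embedded in a common space. Optimal cloning has fidelity $(m+1)/(m+2)$ [12], so $\Delta(N,N')\le2/\sqrt{m+2}$.

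A partition of unity gives input mixtures $\rho_{\mathbf n}$, continuous on the whole sphere, whose outputs are within $1/4$ of these coherent states in trace norm. Suppose that $e\le1/2$. Then $M(\rho_{\mathbf n})$ has a simple eigenvalue greater than $1/2$, with an eigenvector not orthogonal to $|\mathbf n\rangle^{\otimes m}$. These eigenvectors define a line bundle whose Chern number has modulus $m$. For $M'$ the modulus is $m+1$.

By (2) and (10), however, each leading eigenvector is the leading eigenvector of $Q(\rho_{\mathbf n})$ tensored with a fixed vector, up to a fixed unitary. Its block is constant by continuity. The two bundles are then isomorphic, a contradiction. So $e>1/2$, although $R\to0$ as $m\to\infty$.

**Exceptional times occur, and the rates need not be integrable.** For $|t|\le\frac12$, let

$$N^t(\rho)=\tfrac12\Big[\operatorname{Tr}(\rho)\,(\mathbb 1+t\sigma_x)+\tfrac12e^{-t|t|}\operatorname{Tr}(\rho\sigma_z)\,\sigma_z\Big].$$

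This is a $C^1$ family of channels of constant rank. Write the dissipative part of $L_t$ as $\sum a_{jk}(\sigma_j\rho\sigma_k-\frac12\{\sigma_k\sigma_j,\rho\})$, with $a\ge0$. Equation (9) requires

$$a_{xx}+a_{yy}=|t|,\qquad-4\operatorname{Im}a_{yz}=1+2t(a_{yy}+a_{zz}).$$

For $t\ne0$, a solution of (9) is given by $a_{yy}=|t|$, $a_{zz}=1/|t|$, and the corresponding imaginary $a_{yz}=\overline{a_{zy}}$, with all other entries and the Hamiltonian zero. The mapping is therefore divisible, by Proposition 2.

For $t\ge0$, positivity of $a$ forces $1\le16a_{yy}a_{zz}\le16t\,a_{zz}$. There is no generator at $t=0$, and no choice of rates is integrable near it.

We now compare with earlier work. The two-state criteria of Refs. [13,14] assume invertibility. They were extended to image non-increasing mappings in Ref. [6] and to qubits in Ref. [15]. All of these are exact statements.

The closest quantitative result is Jenčová's [4], on which we rely. It yields an error of order $nR$, which Proposition 1 replaces by a bound independent of $n$. Approximate complete positivity [16], approximate fixed points [17] and almost idempotent channels [18] have also been studied, in each case for a single map. Our compressed channel $Q$ is the Koashi–Imoto reduction [19], and $g(Q)$ quantifies its minimality.

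For noninvertible dynamics, Ref. [6] showed that a given time-local generator can have negative rates even though the evolution is divisible. References [20,21] study propagators built from generalized inverses. The existence of a possibly singular generator with nonnegative rates is mentioned in Ref. [22], whose theorem assumes a nonsingular generator. Proposition 2 proves this existence in general, and the third example shows that its exceptional set is needed.

Wolf and Cirac [23] used determinants to study channels that are products of factors close to the identity. Lemma 4 follows their idea of using the determinant to measure irreversibility. Corollary 1 shows that every channel on a continuous divisible path from the identity is infinitesimally divisible in their sense, even when the given propagators are far from the identity.

Finally, apply Proposition 2 to the channel that prepares either $\rho_t$ or a fixed Gibbs state. It shows that any absolutely continuous path of states that is monotone under Gibbs-preserving channels is driven by GKSL generators fixing the Gibbs state. This is a counterpart, for states with coherence, of the link between continuous thermomajorization and Markovian dynamics found in Ref. [24].

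Our proof gives no useful numerical values for $c$ and $\alpha$, because it relies on Łojasiewicz exponents. We do not know the optimal $\alpha$, or whether it can be chosen independently of $d$.
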